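\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}

\title{The Kinetic $k$-Semi-Yao Graph by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rahmati, Abam, King, and Whitesides showed that the $k$-Semi-Yao graph ($k$-SYG) of $n$ points moving polynomially in $\R^d$ has a local kinetic data structure (KDS) that processes $O(n^2)$ events. We give a simpler proof. By inclusion--exclusion, counting the points in a truncated cone takes a constant number of $d$-dimensional box counts, so the $k$th point of a cone can be found from scratch by binary search. An event is then repaired by either two such searches or two box-reporting queries.

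One argument covers every $k$, and it needs neither a pair decomposition nor selection in sorted lists. It also lowers the processing time, and it reduces the space to $O(n\log^{d-1}n)$, from $O(n\log^d n)$ for $k=1$ and $O(n\log^{d+1}n)$ for general $k$. The applications to all $k$-nearest neighbors and to reverse $k$-nearest neighbor queries follow.
\end{abstract}

\section{Introduction}
When objects move, their near neighbors change. A useful way to follow the changes is to maintain a sparse graph that contains every near pair and that depends only on the order of the objects along a few fixed directions. The $k$-Semi-Yao graph is such a graph, and this paper shows that textbook range searching suffices to maintain it.

\subsection{Problem Statement}
Let $P$ consist of $n$ points in $\R^d$, with $d$ fixed. Divide the space around each $w\in P$ into translates of a fixed family of narrow cones. In each cone, order the other points by their projections on the cone axis, and join $w$ to the first $k$ of them (to all, if there are fewer). The result is the \emph{$k$-SYG}; the $1$-SYG is the theta graph~\cite{Cl,Ke}. We want to maintain it when every coordinate of every point is a polynomial in time of degree at most a constant $s\ge1$. We take $d\ge2$, since on a line the graph can be read off one sorted list.

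\subsection{KDS Framework}
A KDS~\cite{BGH} keeps \emph{certificates}, conditions that together guarantee its correctness, in a priority queue ordered by failure time. Each failure is an \emph{event} and triggers a repair. Failure times are computed and compared at unit cost.

We use the criteria of~\cite{RAKW}. A KDS is \emph{compact} if it has $O(n\operatorname{polylog}n)$ certificates, and \emph{local} if each point occurs in polylogarithmically many. It is \emph{efficient} if its worst-case number of events exceeds the worst-case number of events that change the graph by at most a polylogarithmic factor. It is \emph{amortized responsive} if its total cost is polylogarithmic per event in the worst-case event bound.

\subsection{Related Work}
\paragraph{Stationary setting.}
Range trees are classical~\cite{Be,WL}. Arya, Mount, and Smid~\cite{AMS} used them to update theta graphs under insertions and deletions, and Lukovszki~\cite{Lu} used several neighbors per cone to build fault-tolerant spanners. Searching with homothets of a fixed triangle was studied by Chazelle and Edelsbrunner~\cite{CE}. The identity in our Lemma~\ref{lem:count}, which writes a simplex as a signed sum of regions with fewer facets, is a form of the classical Brianchon--Gram relation (see~\cite{Sh}).

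\paragraph{Kinetic setting.}
Agarwal, Kaplan, and Sharir~\cite{AKS} gave a randomized KDS for all nearest neighbors in $\R^d$. A linear-space KDS for the planar theta graph, which is not local, appears in~\cite{RAKWZ}. The theorem that we reprove is due to Rahmati, Abam, King, and Whitesides~\cite[Theorems 5.1 and 5.2]{RAKW}. Their proof, which is also that of the preliminary versions~\cite{RAKW1,RKW}, is the only one we know. It starts from the cone separated pair decomposition $\{(B_j,R_j)\}$ of Abam and de Berg~\cite{AdB}. For each pair it maintains a sorted list of $B_j$ and the first or $k$th point of $R_j$. For $k=1$ it adds links between points and lists. For general $k$ it adds a sorted list of every $R_j$ and the selection algorithm of Frederickson and Johnson~\cite{FJ}.

\subsection{Our Contributions}
We remove the pair decomposition and everything attached to it. For each point $w$ and each cone we remember one point, the $k$th in the cone, which we call the \emph{threshold} of $w$. Two observations make this enough.
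\begin{itemize}
\item A truncated cone has $d+1$ facets, but no point violates all $d+1$ constraints. Hence its points can be counted with $d$-dimensional queries, and a threshold can be recomputed in time independent of $k$.
\item If the points are grouped by threshold, those affected by a swap along the cone axis are exactly the contents of one box in two groups.
\end{itemize}
From~\cite{RAKW} we keep the two types of events and the charging of changes to a $k$-level. Building range trees on ranks is an idea of~\cite{AdB}.

Table~\ref{tab} compares the results. Here $\phi(n)\ge n$ bounds the complexity of a $k$-level and $\beta_{s+2}(n)=o(\log n)$ (see Section~\ref{sec:pre}), so each of our bounds implies the corresponding earlier one. As in~\cite{RAKW}, the space bound for general $k$ refers to an implicit representation. We report every edge change, and explicit adjacency lists cost $O(kn)$ more space and preprocessing time.

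\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Problem & Space & Total cost\\\hline
$1$-SYG \cite{RAKW} & $O(n\log^d n)$ & $O(n^2\beta_{s+2}(n)\log^{d+1}n)$\\
$1$-SYG [Here] & $O(n\log^{d-1}n)$ & $O(n^2\log^{d+1}n)$\\\hline
$k$-SYG \cite{RAKW} & $O(n\log^{d+1}n)$ & $O(kn^2+n\phi(n)\log^{d+1}n)$\\
$k$-SYG [Here] & $O(n\log^{d-1}n)$ & $O(n^2\log^{d+1}n+n\phi(n)\log^d n)$\\\hline
\end{tabular}
\caption{All four structures are compact and local, process $O(n^2)$ events, and take $O(n\log^{d+1}n)$ preprocessing time.}
\label{tab}
\end{table}

\subsection{Outline}
Section~\ref{sec:pre} fixes notation and recalls standard tools. Section~\ref{sec:key} proves the two observations. Section~\ref{sec:static} builds the structure, and Section~\ref{sec:kin} maintains it and completes the proof of the main theorem. Section~\ref{sec:app} derives the applications, and Section~\ref{sec:end} closes with some remarks.

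\section{Preliminaries}\label{sec:pre}
\paragraph{Cones and ranks.}
The $k$-SYG is defined by $c=O(1)$ interior-disjoint cones that cover $\R^d$. Each is an intersection of $d$ half-spaces through the origin, and its rays make an angle of at most $\pi/6$ with its axis~\cite{AdB}. We treat the cones independently, so fix one,
\[
C=\{y: u_1(y)\ge0,\dots,u_d(y)\ge0\},
\]
where the $u_i$ are linear forms. Put $C(w)=w+C$, and let $u_0=x$ be the coordinate along the axis. Note that $x>0$ on $C\setminus\{0\}$.

For $0\le i\le d$, let $L_i$ be an array holding $P$ in increasing order of $u_i$, and let $r_i(p)$ be the position of $p$ in $L_i$. We assume general position: in the $d+1$ lists of a cone, ties occur one at a time, and each is a swap of two adjacent points. A generic, arbitrarily small translation of each trajectory ensures this. A swap in $L_0$ is an \emph{$x$-swap}, and any other is a \emph{$u$-swap}.

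Write $w\prec q$ if $r_i(w)<r_i(q)$ for all $1\le i\le d$. Between swaps, this says that $q\in C(w)\setminus\{w\}$, and therefore
\begin{equation}\label{eq:mono}
w\prec q\quad\Longrightarrow\quad r_0(w)<r_0(q).
\end{equation}
Let $\Lambda(w)$ be the list of all $q$ with $w\prec q$, in increasing order of $r_0$. This list is never stored. The \emph{threshold} $\tau(w)$ is its $k$th entry; if it has none, put $\tau(w)=\infty$, with $r_0(\infty)=n+1$. The edges chosen by $w$ in this cone go to
\begin{equation}\label{eq:K}
K(w)=\{q\in P: w\prec q,\ r_0(q)\le r_0(\tau(w))\}.
\end{equation}
Thus ranks and thresholds represent the graph, with a constant-time test for edges.

\paragraph{Range trees.}
We need only the following standard structure. A \emph{box} is a product of intervals.

\begin{lemma}\label{lem:rt}
Fix $D\ge1$. A set of $m$ points of $\{1,\dots,n\}^D$ with distinct last coordinates can be stored in $O(1+m\log^{D-1}n)$ space so that inserting a point, deleting a point, and counting the points in a box take $O(\log^D n)$ worst-case time. The $z$ points in a box can be reported in $O(\log^D n+z)$ time.
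\end{lemma}
\begin{proof}
For $D=1$ use a balanced search tree with subtree sizes. For $D>1$ take a fixed balanced binary tree over the values $1,\dots,n$ of the first coordinate, and store only the nodes that have a point below them. Each node keeps those points in a $(D-1)$-dimensional structure on the other coordinates. A point lies below $O(\log n)$ nodes, and an interval splits into $O(\log n)$ node ranges, found along two paths from the root. So each added dimension multiplies the time and the space by $O(\log n)$.
\end{proof}

\paragraph{Complexity of the $k$-level.}
Consider graphs of polynomials of degree at most $s$, each restricted to an interval; call them \emph{arcs}. Their \emph{$k$-level} follows the $k$th lowest arc at each time. As in~\cite{RAKW}, let $\phi(n)\ge n$ be an upper bound on the number of vertices of the $k$-level of $O(n)$ arcs; we will have at most $(ds+1)n$ arcs.

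The $1$-level is the lower envelope, so for $k=1$ we may take $\phi(n)=O(n\beta_{s+2}(n))$~\cite{SA}. Here $n\beta_\sigma(n)$ is the maximum length of a Davenport--Schinzel sequence of order $\sigma$ on $n$ symbols, and $\beta_\sigma(n)=O(\log^* n)$ for fixed $\sigma$.

\section{Key Lemmas: Counting and Swapping}\label{sec:key}
For $0\le i\le d$, let $T_i$ be a $d$-dimensional range tree that stores every point of $P$ by all of its ranks \emph{except} $r_i$.

\begin{lemma}\label{lem:count}
Given $T_0,\dots,T_d$ and $L_0$, any threshold $\tau(w)$ can be computed in $O(\log^{d+1}n)$ time.
\end{lemma}
\begin{proof}
For $r_0(w)\le j\le n$, let $N(j)$ be the number of points $q$ with $w\prec q$ and $r_0(q)\le j$. These are the points that lie in none of the sets
\[
X_0=\{q\in P:r_0(q)>j\},\qquad X_i=\{q\in P:r_i(q)\le r_i(w)\}\quad(1\le i\le d).
\]
By inclusion--exclusion, with the empty intersection read as $P$,
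\[
N(j)=\sum_{I\subseteq\{0,\dots,d\}}(-1)^{|I|}\,\Bigl|\bigcap_{i\in I}X_i\Bigr|.
\]
The term $I=\{0,\dots,d\}$ is zero. Indeed, if $q\in X_1\cap\dots\cap X_d$, then $q=w$ or $q\prec w$, so $r_0(q)\le r_0(w)\le j$ by~\eqref{eq:mono}, and $q\notin X_0$. Every other $I$ omits some index $i$, and its term is a box count in $T_i$. Hence $N(j)$ takes $O(\log^d n)$ time.

Binary search now finds the least $j$ with $N(j)\ge k$, and $\tau(w)=L_0[j]$. If there is no such $j$, then $\tau(w)=\infty$.
\end{proof}

\begin{lemma}\label{lem:swap}
Suppose that $a$ and $b$ swap in one of the lists.
\begin{enumerate}
\item[(u)] At a $u$-swap, $\tau(w)$ and $K(w)$ can change only for $w\in\{a,b\}$.
\item[(x)] At an $x$-swap, they can change only for $w$ in
\[
S=\{w:\ \tau(w)\in\{a,b\},\ w\prec a,\ w\prec b\}.
\]
For each $w\in S$, the threshold becomes the other one of $a,b$.
\end{enumerate}
In both cases, only $a$, $b$, and the old and new thresholds of $w$ can enter or leave $K(w)$.
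\end{lemma}
\begin{proof}
A $u$-swap preserves the $r_0$-order and affects $\prec$ only on the pair $\{a,b\}$. So $\Lambda(w)$ changes only if $w$ is one of the two points, and then by gaining or losing the other. An insertion among the first $k$ entries pushes the old threshold out of $K(w)$, and a deletion among them brings the new threshold in, whenever these thresholds are finite. An insertion or deletion further down has no effect.

An $x$-swap preserves $\prec$. So $\Lambda(w)$ changes only if it contains both $a$ and $b$, and then these two adjacent entries are transposed. This affects the $k$th entry exactly when that entry is $a$ or $b$. Otherwise it does not affect the set of the first $k$ entries either.
\end{proof}

\section{Computing the $k$-SYG}\label{sec:static}
For each cone, the data structure consists of
\begin{itemize}
\item the lists $L_0,\dots,L_d$, and the ranks and the threshold of every point;
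\item the range trees $T_0,\dots,T_d$;
\item for each $a\in P$, the \emph{bucket} $W(a)=\{w:\tau(w)=a\}$, in a $d$-dimensional range tree on $(r_1,\dots,r_d)$.
\end{itemize}

\begin{lemma}\label{lem:build}
The structure uses $O(n\log^{d-1}n)$ space and can be built in $O(n\log^{d+1}n)$ time. All edges of the $k$-SYG can be listed in $O(n\log^d n+kn)$ further time.
\end{lemma}
\begin{proof}
The buckets are disjoint, so each point lies in at most $d+2$ range trees, and Lemma~\ref{lem:rt} gives the space bound. To build the structure, sort the points, insert them into the trees $T_i$, compute each threshold by Lemma~\ref{lem:count}, and fill the buckets.

To list the edges, insert the points in $r_0$-order into an empty range tree on $(r_1,\dots,r_d)$. Just after $\tau(w)$ is inserted, or at the end if $\tau(w)=\infty$, report the box $\{q:w\prec q\}$. By~\eqref{eq:K}, the answer is $K(w)$.
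\end{proof}

\section{Kinetic $k$-Semi-Yao Graph}\label{sec:kin}
The only certificates are the comparisons of adjacent points in the lists $L_i$. Every event, a swap of some $a$ and $b$, begins in the same way. We delete $a$ and $b$ from the range trees that contain them, exchange them in the list, update their ranks and the $O(1)$ affected certificates, and reinsert them. No other rank has changed, so this takes $O(\log^d n)$ time.

It remains to repair the thresholds. Whenever we change $\tau(w)$, we also move $w$ to its new bucket, in $O(\log^d n)$ time.

\paragraph{Handling $u$-swap events.}
Recompute $\tau(a)$ and $\tau(b)$ by Lemma~\ref{lem:count}.

\paragraph{Handling $x$-swap events.}
Report the points of $W(a)$ and of $W(b)$ in the box
\[
r_i<\min\{r_i(a),r_i(b)\}\qquad(1\le i\le d).
\]
Together they form the set $S$ of Lemma~\ref{lem:swap}. Then replace the threshold of each $w\in S$ by the other one of $a,b$.

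\begin{lemma}\label{lem:event}
These steps restore the structure. Including the time to report all edge changes, a $u$-swap takes $O(\log^{d+1}n)$ and an $x$-swap takes $O((1+|S|)\log^d n)$ worst-case time.
\end{lemma}
\begin{proof}
Correctness is Lemma~\ref{lem:swap}, and the times come from Lemmas~\ref{lem:rt} and~\ref{lem:count}. For each affected $w$, Lemma~\ref{lem:swap} names at most four points that can enter or leave $K(w)$. We test them by~\eqref{eq:K} with the old and the new values.
\end{proof}

\begin{lemma}\label{lem:level}
Over all $x$-swaps of a cone, $\sum|S|\le n\phi(n)$.
\end{lemma}
\begin{proof}
Fix $w$. For $q\ne w$, the condition $q\in C(w)$ depends on the signs of $d$ polynomials of degree at most $s$, so it holds during at most $ds+1$ time intervals. Draw the graph of $t\mapsto x(q(t))$ over each of them. This gives at most $(ds+1)n$ arcs, and the $k$th lowest arc at any time belongs to $\tau(w)$. Whenever $w\in S$, two arcs cross on the $k$-level. This happens at most $\phi(n)$ times.
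\end{proof}

\begin{theorem}\label{thm:main}
For any $k\ge1$, the $k$-SYG of $n$ points in $\R^d$ with polynomial trajectories of degree at most $s$ can be maintained by a deterministic KDS with the following properties.
\begin{enumerate}
\item It uses $O(n\log^{d-1}n)$ space and $O(n\log^{d+1}n)$ preprocessing time. Explicit adjacency lists add $O(kn)$ to both.
\item It processes $O(n^2)$ events and reports all edge changes, at a total cost of
\[O(n^2\log^{d+1}n+n\phi(n)\log^d n).\]
\item It is compact and local, with $O(1)$ certificates per point. It is efficient for every $k<n/2$.
\item For $k=1$ the total cost is $O(n^2\log^{d+1}n)$, so it is amortized responsive.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 1 is Lemma~\ref{lem:build}. If adjacency lists are wanted, radix sort the initial edges and keep the lists as balanced search trees. An edge change then costs $O(\log n)$, which the other costs absorb.

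Two points swap at most $s$ times in each of the $c(d+1)$ lists, so there are $O(n^2)$ events. Lemmas~\ref{lem:event} and~\ref{lem:level} give statement 2. Statement 4 follows because $\phi(n)=O(n\log n)$ for $k=1$. A point occurs in at most two certificates per list, which gives compactness and locality.

For efficiency we need a motion with $\Omega(n^2)$ events that change the graph. Take a line whose two directions are interior to cones. Let half of the points slide along it at unit speed past the other half, with all passes at distinct times, and perturb the trajectories slightly into general position. Midway between consecutive passes, the graph joins two points exactly when they are at most $k$ places apart along the line. Since $n>2k$, each of the $\Omega(n^2)$ passes changes this graph.
\end{proof}

\section{The Applications}\label{sec:app}
We now check that the applications in~\cite{RAKW} carry over; the reductions in this section are theirs. They rest on the next lemma, which is Lemma 3.1 of~\cite{RAKW} and extends Lemma 8.1 of~\cite{AKS}.

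\begin{lemma}\label{lem:nn}
If $p,r\in C(q)\setminus\{q\}$ and $x(r)<x(p)$, then $|pr|<|pq|$. Consequently, if $p\in C(q)$ and $q$ is one of the $k$ nearest neighbors of $p$, then $p\in K(q)$.
\end{lemma}
\begin{proof}
Place $q$ at the origin and put $h=x(p)$. Let $\rho\le h/\sqrt3$ be the distance from $p$ to the axis. Extend the segment $qr$ to the point $r'$ with $x(r')=h$, which is also within $h/\sqrt3$ of the axis. Then
\[
|pr'|^2\le(\rho+h/\sqrt3)^2\le\rho^2+h^2=|pq|^2 .
\]
The closed ball about $p$ of radius $|pq|$ contains $q$ and $r'$, so it contains $r$ in its interior. If $p\notin K(q)$, there are $k$ such points $r$, all closer to $p$ than $q$ is.
\end{proof}

\subsection{Kinetic All $k$-Nearest Neighbors}
By Lemma~\ref{lem:nn}, it suffices to compare, for each $p$, the lengths of the edges of the $k$-SYG at $p$.

For $k=1$ we use the kinetic tournament of~\cite[Theorem 3.1]{AKS}. It maintains the minimum of at most $n$ functions, any two of which cross at most $\sigma$ times, in space linear in their number. Under $m$ insertions and deletions, counting the initial elements, it has $O(m\beta_{\sigma+2}(n)\log n)$ events, of total cost $O(m\beta_{\sigma+2}(n)\log^2n)$.

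\begin{corollary}\label{cor:nn}
All $k$-nearest neighbors, ordered by distance, can be maintained with $O(kn)$ certificates, $O(n\log^{d-1}n+kn)$ space, and $O(n\log^{d+1}n+kn\log n)$ preprocessing time. For $k=1$ there are $O(n^2\beta_{2s+2}^2(n)\log n)$ events, of total cost $O(n^2\log^{d+1}n)$. For any $k$ there are $O(n^3)$ events, of total cost $O(n^3\log n+n\phi(n)\log^d n)$.
\end{corollary}
\begin{proof}
The graph has $O(kn)$ edges at any time. By Lemmas~\ref{lem:swap} and~\ref{lem:level}, it undergoes $O(n\phi(n))$ edge changes.

For $k=1$, keep the edges at each point in a tournament on their squared lengths. Then $\sigma=2s$, and the values of $m$ sum to $O(n^2\beta_{s+2}(n))$. The tournaments cost $O(n^2\beta_{2s+2}^2(n)\log^2n)$, which is $O(n^2\log^{d+1}n)$ as $d\ge2$.

For general $k$, keep the edges at each point sorted by length in a balanced search tree, with a certificate for each adjacent pair. For each triple $p,q,r$, the edges $pq$ and $pr$ swap at most $2s$ times. So there are $O(n^3)$ swaps, each costing $O(\log n)$. In both cases add the costs in Theorem~\ref{thm:main}.
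\end{proof}

Since $\phi(n)\ge n$, the bounds for general $k$ lie within the $O(n^2\phi(n))$ events and $O(n^2\phi(n)\log n)$ total cost of~\cite[Theorem 6.2]{RAKW}.

\subsection{R$k$NN Queries for Moving Points}
A reverse $k$-nearest neighbor (R$k$NN) query is a point $q\notin P$, taken in general position. It asks for all $p\in P$ with $|pq|\le|pp_k|$, where $p_k$ is the $k$th nearest neighbor of $p$ in $P$. To match the query time of~\cite{RAKW} we use their query procedure, on an index that plays no part in maintaining the graph. We also use heap selection: the $k$ smallest items of a heap-ordered tree of bounded degree can be found in $O(k)$ time~\cite{Fr,KKZZ}.

\begin{corollary}
With $O(n\log^d n)$ more space and the same time bounds, the KDS of Corollary~\ref{cor:nn} answers an R$k$NN query in $O(\log^d n+k)$ time.
\end{corollary}
\begin{proof}
For each cone, keep the structure of Lemma~\ref{lem:rt} on $(r_1,\dots,r_d,r_0)$, with its innermost trees threaded as sorted lists. A swap updates it in $O(\log^{d+1}n)$ time. Given $q$, locate it in the arrays $L_i$ by binary search. The first $d$ levels then split $P\cap C(q)$ into $O(\log^d n)$ lists sorted by $r_0$. Build a heap on their first elements, regard the rest of each list as a path below its first element, and select the $k$ smallest items. This gives $K(q)$. By Lemma~\ref{lem:nn}, every answer is among the at most $ck$ points found in this way, and each is tested against its maintained neighbor $p_k$ in constant time.
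\end{proof}

\section{Discussion and Conclusion}\label{sec:end}
The $k$-SYG can be maintained with sorted lists, one threshold per point and cone, and box queries. The only geometric fact behind the updates is~\eqref{eq:mono}, and $k$ enters them only as the target of a binary search. The KDS for $(1+\epsilon)$-nearest neighbors in~\cite{RAKW} maintains a different graph, and we have not revisited it.

The cost of an $x$-swap is bounded only in terms of the number of thresholds it changes. Some such dependence is unavoidable when edge changes are reported, since one swap can redirect $\Omega(n)$ edges. We do not know whether the space can be made linear while keeping polylogarithmic time per event and per change.

\end{document}
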